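\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathscr{C}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathscr{M}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
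\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Rep}{\operatorname{Rep}}

\title{Blocks of modular categories, crossed S-matrices\\ and the Glauberman correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\C$ be a modular category and $\ell$ a prime. Reducing the characters of the Grothendieck ring of $\C$ modulo $\ell$ partitions the simple objects into $\ell$-blocks. By the congruence property, $\SL_2(\Z_\ell)$ acts on the span of the simple objects. We prove that the $\ell$-blocks are exactly the minimal sets of simple objects whose span is stable under this action. It follows that the S-matrix of every modular category is a product of commuting unitary matrices $S_p$, one for each prime $p$, where $S_p$ has only powers of $p$ in its denominators. We deduce analogues of theorems of Frobenius, Osima and Brauer--Nesbitt. For a modular autoequivalence of order prime to $\dim\C$ we obtain a Glauberman correspondence, which makes the crossed S-matrix the symmetric S-matrix of a modular datum with integer fusion coefficients. For any autoequivalence we control the denominators in Shintani descent. As applications, we prove that a fusion category of twice odd dimension is a $\Z/2\Z$-extension or a $\Z/2\Z$-equivariantization, and that the interpolated fusion ring of $\operatorname{PSL}_2(q)$ can be categorified only if $q$ is a prime power.
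\end{abstract}

\section{Introduction}

Let $\C$ be a modular category over $\mathbb{C}$, with set of simple objects $\O_\C$, normalized S-matrix $S$ and twists $\theta_X$. A prime $\ell$ gives rise to two structures on $\O_\C$. The columns of $S$ are the characters of the Grothendieck ring, and we may group them by their reductions modulo $\ell$. We call these groups the $\ell$-blocks of $\C$. On the other hand, the action of $\SL_2(\Z)$ on the span of $\O_\C$ has congruence kernel \cite{NS2}, so it is a product of commuting actions of the groups $\SL_2(\Z_p)$. Our main result is that the first structure can be read off from the second:
\begin{center}
\emph{the $\ell$-blocks are the minimal nonempty subsets of $\O_\C$ whose span is stable under $\SL_2(\Z_\ell)$.}
\end{center}
In particular the twist is constant modulo $\ell$ on each $\ell$-block. From this we will deduce that, up to a root of unity,
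\begin{equation}\label{e:intro}
S=\prod_p S_p,
\end{equation}
where the $S_p$ are commuting symmetric unitary matrices, $S_p$ is block diagonal for the $p$-blocks, and the entries of $S_p$ are integral at every prime other than $p$. No unitarity or integrality assumption is made on $\C$.

Now suppose that $F$ is a modular autoequivalence of $\C$, with associated invertible module category $\M$. Deshpande \cite{De} attached to $F$ a crossed S-matrix, with rows indexed by $\O_\C^F$ and columns by $\O_\M$. He proved that it is unitary after normalization, and used it to define Shintani descent. The two index sets have the same size, but that construction gives no bijection between them. When the order of $F$ is prime to $\dim\C$, we will extract a bijection from the factorization (\ref{e:intro}). With this bijection the crossed S-matrix has the formal properties of an ordinary S-matrix.

The paper is organized as follows. In \S\ref{s:mot} we describe the background from finite groups and earlier work, and in \S\ref{s:prelim}, \ref{s:rot} we recall the results that we use. In \S\ref{s:main} we state the main results. In \S\ref{s:proofs} we prove the theorem on blocks and the Glauberman correspondence. In \S\ref{s:sh} we turn to Shintani descent. In \S\ref{s:app} we prove the two applications to integral fusion categories.

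\subsection{Motivation from the character theory of finite groups}\label{s:mot}

Let $\Gamma$ be a finite group and let $\C$ be the category of conjugation equivariant vector bundles on $\Gamma$. The span of $\O_\C$ is the space of invariant functions on commuting pairs $(x,y)$ in $\Gamma$, and $\SL_2(\Z_\ell)$ acts through the $\ell$-parts of $x$ and $y$. In this case our results belong to Brauer's theory of blocks \cite{Na}. They include Osima's theorem that block idempotents are supported on $\ell$-regular elements, and the theorem of Frobenius that the number of $\ell$-elements is divisible by $|\Gamma|_\ell$. The usual proofs use Sylow subgroups and centralizers, which are not available in a general modular category.

The closest earlier result for general $\C$ is the Cauchy theorem: the same primes divide $\dim\C$ and the order of the twist. One direction is due to Etingof \cite{E}. The other was proved by Kashina, Sommerh\"auser and Zhu for Hopf algebras \cite{KSZ}, by Ng and Schauenburg for quasi-Hopf algebras \cite{NS1}, and by Bruillard, Ng, Rowell and Wang in general \cite{BNRW}. It is the case of our theorem in which all blocks are singletons. We borrow from these proofs the idea of comparing the trace of a rotation with a dimension modulo $\ell$. The eigenvalue multiplicities of rotations were related to modular data in \cite{BJT}. Analogues of the theorem of Frobenius were proposed by Shimizu \cite{Shi}, who studied them in families of Hopf algebras.

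If $F$ is an automorphism of $\Gamma$ of order prime to $|\Gamma|$, Glauberman \cite{Gl} constructed a bijection from the $F$-stable irreducible characters of $\Gamma$ to those of $\Gamma^F$. Alperin \cite{Al} described it by congruences of central characters, and Theorem \ref{t:gl}(iv) has the same form. For finite groups, Shintani descent modulo $\ell$ has recently been studied by Cotner \cite{Co} using Tate cohomology. Crossed S-matrices have been computed in examples by Lacabanne \cite{La}.

\subsection{Preliminaries on modular categories}\label{s:prelim}

We refer to \cite{BK,ENO1} for the basic theory. Write $d_X$ for the dimension of $X$, and put
\[
s_{X,Y}=\tr(\beta_{Y,X}\circ\beta_{X,Y}),\qquad S=(\dim\C)^{-1/2}s,\qquad T=\diag(\theta_X).
\]
The matrix $S$ is symmetric and unitary, and $S^2$ is the permutation $X\mapsto X^*$. Let $V=K_0(\C)\otimes\mathbb{C}$, with orthonormal basis $\O_\C$. For $M\in\O_\C$ the formula $\chi_M(X)=S_{X,M}/S_{\un,M}$ defines a character of the algebra $V$, and the numbers $\chi_M(X)$ are algebraic integers. The corresponding primitive idempotent $e_M$, and the operator $N_y$ of multiplication by $y\in V$, are given by
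\begin{equation}\label{e:verl}
e_M=S_{\un,M}\sum_X\overline{S}_{X,M}\,X,\qquad N_y=S^{-1}\diag(\chi_M(y))\,S.
\end{equation}
For $B\subset\O_\C$ we put $e_B=\sum_{M\in B}e_M$. We write $V_B$ for the span of $B$ and $P_B$ for the orthogonal projection onto it. Thus $N_{e_B}=S^{-1}P_BS$.

Consider the matrices
\[
\fs=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\ft=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\fu=\fs^{-1}\ft^{-1}\fs=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
There is a unitary representation $\rho$ of $\SL_2(\Z)$ on $V$ such that $\rho(\fs)$ and $\rho(\ft)$ are $S$ and $T$ multiplied by roots of unity. We fix one. We use the following form of the congruence property.

\begin{thm}[\cite{NS2}, {\cite[Thm.\ II]{DLN}}]\label{t:cong}
The representation $\rho$ factors through $\SL_2(\Z/N\Z)$ for some $N$, and its matrix entries lie in $\Q(\zeta_N)$. For $a\in(\Z/N\Z)^\times$, let $\sigma_a$ be the automorphism $\zeta_N\mapsto\zeta_N^a$ and let $h_a=\diag(a,a^{-1})$. Then $\rho(h_a)$ is a signed permutation matrix and $\sigma_a(\rho(\fs))=\rho(h_a)\rho(\fs)$.
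\end{thm}

We may replace $N$ by any multiple. For a set of primes $\pi$, with complement $\pi'$, let $N_\pi$ be the $\pi$-part of $N$. Then $\SL_2(\Z/N\Z)=G_\pi\times G_{\pi'}$ with $G_\pi=\SL_2(\Z/N_\pi\Z)$. We write $g_\pi$ for the component of $g$ in $G_\pi$, and $\zeta_\pi$ for the $\pi$-part of a root of unity $\zeta$. The group $G_\pi$ is generated by $\ft_\pi$ and $\fu_\pi$, which are powers of $\ft$ and $\fu$. The matrix $\rho(\ft_\pi)$ is a multiple of $\diag(\theta_{X,\pi})$.

We put $S_\pi=\rho(\fs_\pi)$. This matrix is symmetric. Indeed, transposition corresponds under $\rho$ to the anti-automorphism that exchanges the two diagonal entries of a $2\times2$ matrix, as one checks on $\fs$ and $\ft$, and this anti-automorphism fixes $\fs_\pi$. In the same way, $\sigma_a$ corresponds to conjugation by $\diag(a,1)$. Hence
\begin{equation}\label{e:gal}
\sigma_a(S_\pi)=\rho(h_{a'})\,S_\pi,\qquad\text{where } a'\equiv a \bmod N_\pi,\quad a'\equiv1\bmod N_{\pi'}.
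\end{equation}

We will also use a form of Kronecker's theorem: \emph{a unitary matrix whose entries are cyclotomic integers is monomial, and its nonzero entries are roots of unity.} To see this, note that all Galois conjugates of the matrix are again unitary.

\subsection{Rotation operators}\label{s:rot}

Let $\gamma=(j,n)$ be a pair of coprime integers. Choose $g\in\SL_2(\Z)$ with second column $\gamma$, and set
\[
W_\gamma(y)=\rho(g)\,N_y\,\rho(g)^{-1}\qquad(y\in V).
\]
The element $g$ is unique up to right multiplication by a power of $\fu$. By (\ref{e:verl}), $\rho(\fu)$ is itself a multiplication operator, so $W_\gamma(y)$ does not depend on $g$.

\begin{thm}[Ng--Schauenburg {\cite[\S2, Thm.\ 5.4]{NS2}}]\label{t:ns}
Let $X\in\C$, let $Y,Z\in\O_\C$ and let $n\ge1$. There is an operator $r$ on $\Hom(Y,X^{\otimes n}\otimes Z)$ with $r^n=\theta_Y/\theta_Z$ such that, for every $j\in\Z$,
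\[
\tr(r^j)=W_{(j/d,\,n/d)}(X^{\otimes d})_{Y,Z},\qquad d=\gcd(j,n).
\]
\end{thm}

This is the $\SL_2(\Z)$-equivariance of the generalized Frobenius--Schur indicators of $X$, taken at the object $Y\boxtimes Z^*$ of the centre $\mathcal Z(\C)\cong\C\boxtimes\C^{\rm rev}$. The operator $r$ is the rotation of \emph{op.\ cit.}, oriented so that $r^n$ is the twist of this object. The modular representation of $\mathcal Z(\C)$ is the action of $\rho$ on $\operatorname{End}(V)$ by conjugation.

\section{Definitions and main results}\label{s:main}

\subsection{Blocks and local S-matrices}

Let $\ell$ be a prime and let $\fl$ be a prime ideal above $\ell$ in the ring of all algebraic integers. A number, vector or matrix is \emph{$\fl$-integral} if its coefficients lie in the localization at $\fl$. It is \emph{$\ell$-integral} if this holds for all $\fl$ above $\ell$. We say that $\ell$ is \emph{prime to $\dim\C$} if $1/\dim\C$ is $\ell$-integral, and that $\ell$ \emph{divides} $\dim\C$ otherwise.

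\begin{defn}
Two simple objects $M,M'$ lie in the same \emph{$\fl$-block} if $\chi_M(X)\equiv\chi_{M'}(X)\bmod\fl$ for all $X\in\O_\C$. The block of $\un$ is the \emph{principal block}.
\end{defn}

By the lifting of idempotents, $e_B$ is $\fl$-integral if and only if $B$ is a union of $\fl$-blocks.

\begin{thm}\label{t:main}
A subset $B\subset\O_\C$ is a union of $\fl$-blocks if and only if $V_B$ is stable under $G_\ell$. In particular the blocks depend only on $\ell$. If $M$ and $M'$ lie in the same $\ell$-block, then the order of $\theta_M/\theta_{M'}$ is a power of $\ell$.
\end{thm}

\begin{thm}\label{t:local}
For every prime $p$ and every $g\in G_p$, the entries of $\rho(g)$ lie in $\Z[\zeta_N,1/p]$.
\end{thm}

Together these theorems give the factorization (\ref{e:intro}). They also have the following consequences.

\begin{cor}\label{c:brauer}
(i) (Frobenius.) Let $\zeta$ be a root of unity of order prime to $\ell$. Then
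\[
\frac1{\dim\C}\sum_{X\in\O_\C,\ \theta_{X,\ell'}=\zeta}d_X^2\quad\text{is $\ell$-integral.}
\]
(ii) (Osima.) If $B$ is an $\ell$-block and $\theta_{X,\ell}\ne\theta_{Y,\ell}$, then $\sum_{M\in B}\overline S_{X,M}S_{Y,M}=0$.\\
(iii) (Brauer--Nesbitt.) If $S_{\un,M}$ is $\fl$-integral, then $\{M\}$ is an $\ell$-block, $\theta_{M,\ell}=1$, and $S_{X,M}=0$ whenever $\theta_{X,\ell}\neq1$.\\
(iv) (Cauchy.) If $\ell$ is prime to $\dim\C$, then all twists have order prime to $\ell$. Otherwise there is a simple object $X$ such that $\theta_X\ne1$ and the order of $\theta_X$ is a power of $\ell$.
\end{cor}

\begin{rk}
Let $\A$ be a spherical fusion category, and put $\nu_n(\A)=\sum_{x\in\O_\A}d_x\nu_n(x)$, where $\nu_n$ is the $n$-th Frobenius--Schur indicator. For $\A=\Rep(\Gamma)$ this counts the solutions of $g^n=1$ in $\Gamma$. By \cite[Thm.\ 4.1]{NS1} it equals $(\dim\A)^{-1}\sum_M\theta_M^nd_M^2$, where $M$ runs over the simple objects of $\mathcal Z(\A)$. Hence (i) shows that $\nu_n(\A)/\dim\A$ is $\ell$-integral whenever $n$ is divisible by the $\ell$-part of the Frobenius--Schur exponent of $\A$.
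\end{rk}

\subsection{The Glauberman correspondence for a modular autoequivalence}\label{s:gl}

Let $F$ be a modular autoequivalence of $\C$. We recall some constructions from \cite[\S\S2--3]{De}, which are based on \cite{ENO2}. For a suitable $n$ there is a spherical braided $\Z/n\Z$-crossed category $\D=\bigoplus_a\M_a$ with $\M_0=\C$, in which the generator acts on $\C$ by $F$. We put $\M=\M_1$. The equivariantization $\E=\D^{\Z/n\Z}$ is a $\Z/n\Z$-graded modular category of dimension $n^2\dim\C$.

For each $n$-th root of unity $\omega$, the category $\E$ has an invertible object $z_\omega=(\un,\omega)$. If $X,Y\in\O_\E$ and $Y$ has degree $a$, then
\begin{equation}\label{e:z}
s_{z_\omega X,Y}=\omega^a s_{X,Y},\qquad \theta_{z_\omega Y}=\omega^a\theta_Y.
\end{equation}
The free orbits of the $z_\omega$ on simple objects of degree $a$ are the sets of lifts $(L,\psi)$ of the objects $L\in\O_{\M_a}^F$. In degree $1$ all orbits are free, and $\O_\M^F=\O_\M$. We choose a lift of each such $L$ and denote it again by $L$.

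The \emph{crossed S-matrix} $S(\C,F)$ is the submatrix $(s_{X,M})$ with $X\in\O_\C^F$ and $M\in\O_\M$. The matrix $(\dim\C)^{-1/2}S(\C,F)$ is unitary. The twisted Grothendieck algebra $K(\C,F)$ has a basis $[X]$, $X\in\O_\C^F$, whose structure constants are cyclotomic integers. Its characters are $[X]\mapsto s_{X,M}/d_M$ for $M\in\O_\M$.

Suppose that the order $n_0$ of the isomorphism class of $F$ is prime to $\dim\C$. Then we may, and will, take $n$ prime to $\dim\C$. Indeed, the order of the group $\O_\C^\times$ of invertible objects divides $\dim\C$, so the obstruction groups $H^3(\Z/n_0\Z,\O_\C^\times)$ and $H^4(\Z/n_0\Z,\mathbb{C}^\times)$ both vanish. The only remaining obstruction in \cite[\S2.4]{De} is a sign in the spherical structure. If $n_0$ is odd, we remove it by choosing the sign of the trace on $\M$, and take $n=n_0$. If $n_0$ is even, we take $n=2n_0$.

\begin{thm}\label{t:gl}
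Suppose that the order of $F$ is prime to $\dim\C$, and let $\pi$ be the set of primes dividing $n$. There are a bijection $X\mapsto X^\dagger$ from $\O_\C^F$ to $\O_\M$ and roots of unity $\eta_X$, with $\eta_\un=1$, such that the following hold.\\
(i) The matrix $\Sigma_{X,Y}=(\dim\C)^{-1/2}\,\eta_X\,S(\C,F)_{X,Y^\dagger}$ is symmetric and unitary.\\
(ii) The assignment $\fs\mapsto\Sigma$, $\ft\mapsto\diag(\theta_X)_{X\in\O_\C^F}$ is a projective representation of $\SL_2(\Z)$ with congruence kernel. Moreover $\theta_{X^\dagger,\pi'}=\theta_X$.\\
(iii) The structure constants of $K(\C,F)$ in the basis $\eta_X[X]$ are rational integers. They are given by the Verlinde formula
\[
\sum_{U\in\O_\C^F}\frac{\Sigma_{X,U}\Sigma_{Y,U}\overline\Sigma_{Z,U}}{\Sigma_{\un,U}}.
\]
(iv) If $n$ is a power of a prime $p$, and $\mathfrak p$ is a prime above $p$, then $X^\dagger$ is the unique object of $\O_\M$ with
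\[
\frac{S(\C,F)_{Y,X^\dagger}}{d_{X^\dagger}}\equiv\frac{s_{Y,X}}{d_X}\pmod{\mathfrak p}\qquad\text{for all }Y\in\O_\C^F.
\]
\end{thm}

\begin{rk}
The coprimality assumption is needed. Let $\C$ be the centre of the category of $\Z/2\Z$-graded vector spaces, and let $F$ exchange the two nontrivial objects of twist $1$. The fixed objects have twists $1$ and $-1$, and all entries of $\Sigma$ have absolute value $2^{-1/2}$. But (ii) would force $|\Sigma_{\un,\un}|=\bigl|\sum_Y|\Sigma_{\un,Y}|^2\theta_Y\bigr|=0$. We also stress that Theorem \ref{t:gl} produces a modular datum. We do not prove that this datum comes from a braided category.
\end{rk}

\subsection{Applications to integral fusion categories}

A finite group of twice odd order has a subgroup of index two. The following is the analogue for fusion categories.

\begin{thm}\label{t:odd}
Let $\A$ be a fusion category whose Frobenius--Perron dimension is $2m$, with $m$ an odd integer. Then $\A$ is a $\Z/2\Z$-extension or a $\Z/2\Z$-equivariantization of a fusion category of Frobenius--Perron dimension $m$.
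\end{thm}

Fusion categories of dimension $p^aq^b$ are solvable by \cite[Thm.\ 1.6]{ENO3}, and solvability passes to extensions and equivariantizations by $\Z/2\Z$. Hence we obtain:

\begin{cor}
Every fusion category of Frobenius--Perron dimension $2p^aq^b$, with $p$ and $q$ odd primes, is solvable.
\end{cor}

Liu, Palcoux and Ren \cite{LPR1} showed that substituting any integer $q\ge2$ into the generic character table of $\operatorname{PSL}_2(q)$ gives a commutative integral fusion ring $\mathcal R_q$. They asked whether $\mathcal R_q$ can be categorified for some $q$ that is not a prime power. This would give an integral fusion category that is not weakly group-theoretical. The case $q=6$ was excluded in \cite{LPR2}.

\begin{thm}\label{t:psl}
The ring $\mathcal R_q$ is the Grothendieck ring of a fusion category over $\mathbb{C}$ if and only if $q$ is a prime power.
\end{thm}

\section{Proofs of the main results}\label{s:proofs}

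Fix $\fl$ and a number field $L$ containing $\zeta_N$ and the entries of $S$. Let $R$ be the localization at $\fl$ of the ring of integers of $L$. Let $\varpi$ be a uniformizer of $R$, and let $\kappa$ be the cardinality of its residue field. Put $K=K_0(\C)\otimes R$. The two implications of Theorem \ref{t:main} both come from rotations of $\ell$-power length.

\subsection{Stable subsets are unions of blocks}

\begin{prop}\label{p:one}
If $V_B$ is stable under $G_\ell$, then $e_B\in K$.
\end{prop}

\begin{proof}
Choose a power $n>1$ of $\kappa$ with $n\equiv1\bmod N_{\ell'}$. Define a linear map $\Psi:V\to V$ by
\[
\Psi(y)=T^{-1}\,W_{(1,n)}(y)\,\un.
\]
We first show that $\Psi(K)\subset K$ and
\begin{equation}\label{e:frob}
\Psi(y)\equiv y^n\pmod{\varpi K}\qquad(y\in K).
\end{equation}
Let $X,Y\in\O_\C$. By Theorem \ref{t:ns}, the coefficient of $Y$ in $\Psi(X)$ is $\theta_Y^{-1}\tr(r)$, where $r$ acts on $\Hom(Y,X^{\otimes n})$ and $r^n=\theta_Y$. Every eigenvalue $\lambda$ of $r$ is a root of unity with $\lambda^n=\theta_Y\equiv\theta_Y^n\bmod\fl$. The $n$-th power map is injective in characteristic $\ell$, so $\lambda\equiv\theta_Y$. Thus the coefficient is integral and congruent to $\dim\Hom(Y,X^{\otimes n})$. This proves (\ref{e:frob}) for $y=X$. The general case follows, since $y\mapsto y^n$ is $R$-linear on the commutative ring $K/\varpi K$.

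Next we show that $\Psi(e_B)=e_B$. Since $\rho$ is unitary, $P_B$ commutes with $\rho(G_\ell)$. As $G_\ell$ is normal, so does $TN_{e_B}T^{-1}=TS^{-1}P_BST^{-1}$. The matrix $\fu^{n-1}\ft$ has second column $(1,n)$, and $\fu^{n-1}$ maps into $G_\ell$ by the choice of $n$. Therefore
\[
W_{(1,n)}(e_B)=\rho(\fu^{n-1})\,TN_{e_B}T^{-1}\,\rho(\fu^{n-1})^{-1}=TN_{e_B}T^{-1}.
\]
Applying this to $\un$ gives $\Psi(e_B)=e_B$.

Suppose that $e_B\notin K$. Let $a>0$ be minimal with $y=\varpi^ae_B\in K$, so that $y\notin\varpi K$. We have $y^2=\varpi^ay\in\varpi K$. By (\ref{e:frob}), $y=\Psi(y)\equiv y^n\equiv0$, which is a contradiction.
\end{proof}

\subsection{Blocks are stable}

\begin{lem}\label{l:div}
Let $X\in\C$ and $Y,Z\in\O_\C$, and suppose that $\theta_{Y,\ell}\ne\theta_{Z,\ell}$. Then for every power $n$ of $\ell$, the integer $[L:\Q]\cdot\dim\Hom(Y,X^{\otimes n}\otimes Z)$ is divisible by $n$.
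\end{lem}

\begin{proof}
Let $r$ be as in Theorem \ref{t:ns}. The traces of all powers of $r$ lie in $L$, so the characteristic polynomial of $r$ has coefficients in $L$. Let $\lambda$ be an eigenvalue. The order of $\lambda^n=\theta_Y/\theta_Z$ is divisible by $\ell$, so the order of $\lambda$ is divisible by $\ell n$. Hence $n$ divides $[\Q(\lambda):\Q]$, which divides $[L(\lambda):L]\,[L:\Q]$. Now sum over the irreducible factors of the characteristic polynomial.
\end{proof}

\begin{prop}\label{p:two}
If $B$ is an $\fl$-block, then $N_{e_B}$ and $P_B$ commute with $\rho(G_\ell)$.
\end{prop}

\begin{proof}
Let $\widehat L$ be the completion of $L$ at $\fl$. The characters $\chi_M$ identify $K\otimes_R\widehat L$ with the algebra of $\widehat L$-valued functions on $\O_\C$. For $X\in\O_\C$, the sequence $X^{\kappa^k}$ converges in this algebra to an element $\tau(X)$. The value of $\tau(X)$ at $M$ is the Teichm\"uller representative of $\chi_M(X)\bmod\fl$. The functions $\tau(X)$ are constant on blocks and separate them. So the unital algebra that they generate contains $e_B$.

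By Lemma \ref{l:div}, the $(Y,Z)$ entry of $N_{\tau(X)}$ vanishes whenever $\theta_{Y,\ell}\ne\theta_{Z,\ell}$. This says that $N_{\tau(X)}$ commutes with $\rho(\ft_\ell)$. Hence $N_{e_B}$ commutes with $\rho(\ft_\ell)$. It also commutes with the multiplication operator $\rho(\fu_\ell)$, and therefore with all of $\rho(G_\ell)$. Since $G_\ell$ is normal, the same holds for $P_B=SN_{e_B}S^{-1}$.
\end{proof}

\subsection{Completion of the proofs for blocks}

\begin{proof}[Proof of Theorem \ref{t:main}]
The equivalence is Propositions \ref{p:one} and \ref{p:two}, and the stability condition does not involve $\fl$. The diagonal matrix $\rho(\ft_{\ell'})$ commutes with $\rho(G_\ell)$, so its eigenspaces are stable under $G_\ell$. Hence each set $\{M:\theta_{M,\ell'}=\zeta\}$ is a union of $\ell$-blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
Let $\ell\ne p$. The group $G_p$ is generated by the elements $\ft_p$ and $\fu_p$, which have finite order. So it suffices to show that their images are $\ell$-integral. This is clear for $\rho(\ft_p)$. By (\ref{e:verl}), $\rho(\fu_p)$ is a root of unity times $N_y$, where $y=\sum_M\theta_{M,p}^{-1}e_M$. By Theorem \ref{t:main}, $\theta_{M,p}$ is constant on $\ell$-blocks. Hence $y$ is $\ell$-integral, and so is $N_y$.
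\end{proof}

\begin{proof}[Proof of Corollary \ref{c:brauer}]
(i) The set $B=\{X:\theta_{X,\ell'}=\zeta\}$ is a union of blocks, and the number in question is the coefficient of $\un$ in $e_B$.

(ii) The sum is the $(X,Y)$ entry of $N_{e_B}$, which commutes with $\rho(\ft_\ell)$.

(iii) The idempotent $e_M=S_{\un,M}^2\sum_X\overline{\chi_M(X)}X$ is $\fl$-integral, so $\{M\}$ is a block. The vanishing is (ii) with $Y=\un$. Since $S_\ell M$ is a multiple of $M$, the vector $SM$ is a multiple of $S_{\ell'}M$. So it is an eigenvector of $\rho(\ft_\ell)$ with the same eigenvalue as $M$. Its coefficient at $\un$ is nonzero, whence $\theta_{M,\ell}=1$.

(iv) The first assertion follows from (iii). For the second, $e_\un$ is not $\ell$-integral, so the principal block $B$ is not $\{\un\}$. All twists in $B$ have $\ell$-power order. If they were all trivial, $\ft_\ell$ would act on $V_B$ by a scalar. Its conjugates generate $G_\ell$, so the line spanned by $\un$ would be stable. This contradicts Theorem \ref{t:main}.
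\end{proof}

\subsection{Proof of the Glauberman correspondence}

In this subsection $S$, $T$, $V$ and $\rho$ refer to the modular category $\E$, and we take $N$ divisible by $n$. For $(a,b)\in(\Z/n\Z)^2$, let $V_{a,b}$ be the space of vectors $v\in V$ of degree $a$ such that $z_\omega v=\omega^bv$ for all $\omega$. By (\ref{e:z}) and (\ref{e:verl}),
\[
TV_{a,b}=V_{a,b-a},\qquad SV_{a,b}=V_{b,-a}.
\]
So $\rho(g)$ permutes the $V_{a,b}$ according to the inverse transpose of $g$ modulo $n$. In particular $G_{\pi'}$ preserves each $V_{a,b}$, and $S_\pi$ maps $V_{0,1}$ onto $V_{1,0}$. These two spaces have orthogonal bases
\[
v_X=\sum_\omega\omega^{-1}z_\omega X\quad(X\in\O_\C^F),\qquad v_M=\sum_\omega z_\omega M\quad(M\in\O_\M),
\]
and all these vectors have the same length. By (\ref{e:z}),
\begin{equation}\label{e:cross}
Sv_X=(\dim\C)^{-1/2}\sum_MS(\C,F)_{X,M}\,v_M.
\end{equation}
Write $\rho(\fs)=cS$, so that $cS=S_{\pi'}S_\pi$.

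\begin{lem}\label{l:mono}
There are a bijection $X\mapsto X^\dagger$ and roots of unity $\eps_X$ such that $S_\pi v_X=\eps_Xv_{X^\dagger}$.
\end{lem}

\begin{proof}
The matrix of $S_\pi:V_{0,1}\to V_{1,0}$ in these bases is unitary and has cyclotomic entries. It is $\ell$-integral for $\ell\notin\pi$, by Theorem \ref{t:local}. Now let $p\in\pi$. Since $p$ is prime to $\dim\C$, the vector (\ref{e:cross}) is $p$-integral. So is the matrix $S_{\pi'}^{-1}$, again by Theorem \ref{t:local}. Hence $S_\pi v_X=c\,S_{\pi'}^{-1}Sv_X$ is $p$-integral. Thus all entries are algebraic integers, and Kronecker's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gl}]
(i) Let $Q$ be the matrix of $S_{\pi'}$ on $V_{1,0}$ in the basis $v_M$. It is symmetric, because $S_{\pi'}$ is symmetric and the $v_M$ have real coordinates. Lemma \ref{l:mono} and (\ref{e:cross}) give
\[
c\,(\dim\C)^{-1/2}S(\C,F)_{X,M}=\eps_XQ_{M,X^\dagger}.
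\]
With $\eta_X=\eps_\un/\eps_X$ we obtain $\Sigma_{X,Y}=c^{-1}\eps_\un Q_{X^\dagger,Y^\dagger}$.

(ii) By Corollary \ref{c:brauer}(iv) for $\C$, the order of $\theta_X$ is prime to $n$. So $\rho(\ft_{\pi'})v_X=c'\theta_Xv_X$, with $c'$ independent of $X$. Since $\rho(\ft_{\pi'})$ commutes with $S_\pi$, it has the same eigenvalue on $v_{X^\dagger}$. This gives $\theta_{X^\dagger,\pi'}=\theta_X$. The required representation is $g\mapsto\rho(g_{\pi'})$ on $V_{1,0}$.

(iii) The characters of $K(\C,F)$ send $\eta_X[X]$ to $\Sigma_{X,U}/\Sigma_{\un,U}$, and $\Sigma$ is unitary. This gives the formula. Its value is an algebraic integer, and it equals
\[
\sum_{M\in\O_\M}\frac{Q_{M,X^\dagger}\,Q_{M,Y^\dagger}\,\overline Q_{M,Z^\dagger}}{Q_{M,\un^\dagger}}.
\]
By (\ref{e:gal}), a Galois automorphism multiplies $S_{\pi'}$ on the left by a signed permutation matrix lying in $\rho(G_{\pi'})$. This matrix preserves $V_{1,0}$, so it permutes the $v_M$ up to sign. The automorphism therefore permutes the rows of $Q$ up to sign, and fixes the sum above.

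(iv) Here $S_\pi=S_p$ preserves the span of each $p$-block of $\E$. By Lemma \ref{l:mono}, some lift of $X$ and some lift of $X^\dagger$ lie in the same $p$-block. Evaluating their characters at a lift of $Y$ gives the congruence; by (\ref{e:z}) the values do not depend on which lifts of $X$ and $X^\dagger$ are taken. For uniqueness, unitarity gives
\[
\sum_{Y\in\O_\C^F}\frac{s_{Y,M}}{d_M}\cdot\frac{\overline s_{Y,M'}}{d_{M'}}=\delta_{M,M'}\,\frac{\dim\C}{d_M^2}\qquad(M,M'\in\O_\M).
\]
For $M=M'$ this is an algebraic integer dividing $\dim\C$, and hence a unit at $\mathfrak p$. So distinct characters of $K(\C,F)$ are incongruent modulo $\mathfrak p$.
\end{proof}

\section{Shintani descent}\label{s:sh}

We return to an arbitrary modular autoequivalence $F$, with $\E$ as in \S\ref{s:gl}. Give $K(\C,F)$ the Hermitian form for which the $[X]$ are orthonormal. For $m\ge1$, the $m$-th Shintani basis of \cite[\S4]{De} is an orthonormal basis $\Sh_m(L)$ indexed by $L\in\O_{\M_m}^F$. Up to a root of unity depending only on $L$, the character indexed by $M\in\O_\M$ takes the value $s_{L,M}\theta_M^{-m}/d_M$ on $\Sh_m(L)$. By (\ref{e:z}) this value does not depend on the lift of $M$. For $m$ sufficiently divisible, the Shintani basis is the basis $[X]$ up to roots of unity. It follows that, up to rescaling rows and columns by roots of unity, the transition matrix between the $m$-th and $m'$-th Shintani bases is
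\begin{equation}\label{e:H}
H_{L,L'}=\frac1{\dim\C}\sum_{M\in\O_\M}s_{L,M}\,\theta_M^{m'-m}\,\overline s_{L',M}.
\end{equation}

\begin{thm}\label{t:sh}
Let $N_1$ be the least common multiple of the orders of the twists of the simple objects of degree $1$ in $\E$.\\
(i) The matrix $H$ is $\ell$-integral unless $\ell$ divides both $\dim\C$ and $N_1/\gcd(N_1,m-m')$.\\
(ii) If no prime divides both of these numbers, the two Shintani bases coincide up to roots of unity.\\
(iii) If $N_1/\gcd(N_1,m-m')$ is a power of $\ell$, then $H_{L,L'}=0$ unless some lifts of $L$ and $L'$ lie in the same $\ell$-block of $\E$.
\end{thm}

\begin{proof}
Let $y\in K_0(\E)\otimes\mathbb{C}$ be any element with $\chi_Y(y)=\theta_Y^{m'-m}$ for all simple $Y$ of degree $1$. By (\ref{e:verl}) and (\ref{e:z}),
\[
\sum_\omega\omega\,(N_y)_{z_\omega L',\,L}=n\sum_{\deg Y=1}\overline S_{L',Y}\,\theta_Y^{m'-m}\,S_{L,Y}=H_{L,L'}.
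\]
For the last equality, the summand is constant on each orbit of the $z_\omega$, and $\dim\E=n^2\dim\C$.

If $\ell$ is prime to $\dim\C$, then (i) is clear from (\ref{e:H}). If $\ell$ does not divide $N_1/\gcd(N_1,m-m')$, we may take $y=\sum_Y\theta_{Y,\ell'}^{m'-m}e_Y$, which is $\ell$-integral by Theorem \ref{t:main}. This proves (i), and (ii) follows by Kronecker's theorem. In (iii) we may take $y=\sum_Y\theta_{Y,\ell}^{m'-m}e_Y$. Then $N_y$ is a multiple of $\rho(\fu_\ell)^{m-m'}$, which is block diagonal.
\end{proof}

\begin{rk}
Suppose that the order of $F$ is prime to $\dim\C$. By Theorem \ref{t:gl}(ii), the hypothesis of (ii) holds as soon as $\theta_X^{m-m'}=1$ for all $X\in\O_\C^F$. So if $\theta_X^m=1$ for all such $X$, then Shintani descent is a bijection from $\O_{\M_m}^F$ to $\O_\C^F$ up to roots of unity. This holds even when $F^m$ is not the identity.
\end{rk}

\section{Integral fusion categories}\label{s:app}

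\subsection{Local S-matrices of a Drinfeld centre}

Let $\A$ be a fusion category whose objects have integer Frobenius--Perron dimensions. Give it the spherical structure with positive dimensions \cite[\S8]{ENO1}. Put $D=\dim\A$ and $\C=\mathcal Z(\A)$. Then $\dim\C=D^2$, all $d_M$ are positive integers, and we may take $\rho(\fs)=S$ and $\rho(\ft)=T$ \cite{Mu}.

Let $I\in V$ be the class of the object of $\C$ induced from the unit of $\A$. It is fixed by $S$ and $T$ \cite{KR}, and hence by each $G_p$. Its coefficients are nonnegative integers, and the coefficient of $\un$ is $1$.

\begin{lem}\label{l:centre}
Let $p$ be a prime, $D_p$ the $p$-part of $D$, and $\pi$ a set of primes.\\
(i) The entries of $D_pS_p$ are algebraic integers.\\
(ii) The row of $S_\pi$ indexed by $\un$ is rational.\\
(iii) $(S_\pi)_{\un,\un}=\sum_M(S_\pi)_{\un,M}^2\,\theta_{M,\pi}=\sum_MS_{\un,M}^2\,\theta_{M,\pi}$.\\
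(iv) $D\,(S_\pi)_{\un,M}/d_M$ is an integer for every $M$.
\end{lem}

\begin{proof}
(i) We have $DS_p=S_{p'}^{-1}s$. Now apply Theorem \ref{t:local} to both $S_p$ and $S_{p'}^{-1}$.

(ii) The first row of $S$ is rational, so each $\rho(h_a)$ fixes $\un$. Now use (\ref{e:gal}).

(iii) We have $\fs_\pi=\ft_\pi\fu_\pi^{-1}\ft_\pi$ and $\fu_\pi^{-1}=\fs_\pi\ft_\pi\fs_\pi^{-1}=\fs\ft_\pi\fs^{-1}$. Take $(\un,\un)$ entries.

(iv) Lift $\fs_\pi\fs$ to a matrix in $\SL_2(\Z)$ whose second column $\gamma$ has positive lower entry. Then $W_\gamma(X)=S_\pi\diag(\chi_M(X))S_\pi^{-1}$. By Theorem \ref{t:ns},
\[
c_X=W_\gamma(X)_{\un,\un}=\sum_M(S_\pi)_{\un,M}^2\,\chi_M(X)
\]
is an algebraic integer for each $X\in\O_\C$. By unitarity of $S$, we have $\sum_Xc_X\overline{\chi_M(X)}=(S_\pi)^2_{\un,M}/S_{\un,M}^2$. So the rational number in (iv) has integral square.
\end{proof}

\subsection{Categories of twice odd dimension}

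\begin{proof}[Proof of Theorem \ref{t:odd}]
If some object of $\A$ has non-integer dimension, then $\A$ is faithfully graded by a nontrivial elementary abelian $2$-group \cite[Thm.\ 3.10]{GN}. The order of this group divides $2m$, so $\A$ is a $\Z/2\Z$-extension. We may therefore assume that $\A$ is as above, with $D=2m$.

It suffices to find an invertible object $z\in\C$ of order $2$ with $\theta_z=1$. Indeed, $z$ then generates a Tannakian subcategory $\Rep(\Z/2\Z)$. By \cite[Props.\ 2.9, 2.10]{ENO3}, $\A$ is an extension if $z$ maps to the unit of $\A$, and an equivariantization otherwise.

Let $B$ be the principal $2$-block and let $U$ be the restriction of $S_2$ to $V_B$. All twists in $B$ have $2$-power order.

\emph{Step 1: $B$ has four elements.} By Corollary \ref{c:brauer}(iii), an object of even dimension forms a block by itself. So $d_M$ is odd for $M\in B$. For such $M$ and any $X$,
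\[
2S_{X,M}=d_M\chi_M(X)/m\equiv d_X\pmod\fl.
\]
Thus the columns of $2S$ indexed by $B$ are all congruent to one nonzero vector. Since $S_{2'}$ and its inverse are $2$-integral, the same holds for the columns of $2U$. As $U$ is symmetric, all entries of $2U$ are congruent to one another and nonzero modulo $\fl$. By Lemma \ref{l:centre}(i),(ii), the numbers $\eps_M=2U_{\un,M}$ are odd integers, and their squares sum to $4$. So $|B|=4$ and $\eps_M=\pm1$.

\emph{Step 2: the twists.} Write $P_BI=\un+\sum_{M\ne\un}k_MM$. This vector is fixed by $U$ and $T$. Comparing coefficients of $\un$ gives
\begin{equation}\label{e:k}
\eps_\un+\sum_{M\neq\un}k_M\eps_M=2.
\end{equation}
So some $k_M$ is nonzero, and we may write $B=\{\un,a,b,c\}$ with $\theta_a=1$. Lemma \ref{l:centre}(iii) gives $2+\theta_b+\theta_c=2\eps_\un$. Hence $\eps_\un=1$ and $\theta_c=-\theta_b$.

\emph{Step 3: an invertible object.} Put $w=D\,P_BS_{2'}\un$ and $d=\sum_{M\in B}d_MM$. Then $Uw=d$. Also $Tw=w$, because $\rho(\ft_2)$ fixes $\un$ and commutes with $S_{2'}$ and $P_B$. By Lemma \ref{l:centre}(iv), the coefficient $w_M$ is an integer divisible by $d_M$.

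Suppose first that $\theta_b\ne\pm1$. Then $k_b=k_c=0$, and (\ref{e:k}) gives $k_a=\eps_a=1$. So $U$ fixes $\un+a$. The vector $w$ is a combination of $\un+a$ and $\un$. In both $U(\un+a)$ and $U\un$, the coefficients of $\un$ and $a$ are equal. Hence $d_a=d_\un=1$.

Otherwise we may assume $\theta_b=1$ and $\theta_c=-1$. Then $T^2=1$ on $V_B$. Since $\fs=\ft(\fs\ft\fs^{-1})\ft$, the matrix $U$ is conjugate to $T|_{V_B}$, so it is a unitary reflection. It is therefore the reflection in the unit vector
\[
v=\un-U\un=\tfrac12(\un-\eps_aa-\eps_bb-\eps_cc).
\]
Thus $w=Ud=d-2\langle d,v\rangle v$. The condition $w_c=0$ says that $\langle d,v\rangle=-\eps_cd_c$, that is,
\begin{equation}\label{e:dims}
1-\eps_ad_a-\eps_bd_b+\eps_cd_c=0.
\end{equation}
It follows that $w_a=\eps_a(1-\eps_bd_b)$ and $w_b=\eps_b(1-\eps_ad_a)$. Assume without loss of generality that $d_a\le d_b$. The odd number $d_b$ divides the even number $1-\eps_ad_a$. If $d_a>1$, this even number is nonzero, so $2d_b\le d_a+1$, which is impossible. Hence $d_a=1$ in this case too.

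\emph{Step 4: the order of $a$.} The object $a$ is invertible, so it has a scalar monodromy $\beta(X)$ with each simple $X$. We have $\chi_{a\otimes M}(X)=\beta(X)\chi_M(X)$. For $M\in B$ this is congruent to $\beta(X)d_X=\chi_a(X)$, so tensoring with $a$ preserves $B$. Thus $a$ has order $2$, $3$ or $4$, and all its powers have twist $1$.

Suppose that the order is $3$. Then we are in the second case of Step 3, with $b=a^2$ and $a\otimes c\cong c$. By (\ref{e:k}), one of $\eps_a,\eps_b$ equals $1$. So (\ref{e:dims}) gives $d_c=1$, contradicting $a\otimes c\cong c$. Hence we may take $z=a$ or $z=a^2$.
\end{proof}

\subsection{The interpolated rings of $\operatorname{PSL}_2(q)$}

The formal codegree of a character $E$ of a commutative fusion ring is $f_E=\sum_x|E(x)|^2$, where $x$ runs over the basis. For the character ring of a finite group, the formal codegrees are the orders of the centralizers. We need only the following properties of $\mathcal R_q$ for $q\ge4$, which can be read off from the tables in \cite{LPR1}. Put $t=\gcd(2,q-1)$.
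\begin{itemize}
\item The dimension character has formal codegree $D=q(q^2-1)/t$.
\item Exactly $t$ characters have formal codegree $q$.
\item Every other formal codegree divides $q-1$ or $q+1$.
\item The unit is the only basis element of dimension $1$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:psl}]
If $q$ is a prime power, take $\Rep(\operatorname{PSL}_2(q))$. Suppose that $q$ is not a prime power and that $\A$ categorifies $\mathcal R_q$. Let $\pi$ be the set of primes dividing $q$. For a set of primes $\sigma$, put $a_\sigma=1-(S_\sigma)_{\un,\un}$. We will compute $a_\pi$ and bound $a_p$ from below for $p\in\pi$.

By \cite[Thm.\ 2.13]{O} we have $I=\sum_EX_E$, where $E$ runs over the characters of $\mathcal R_q$. Here the $X_E$ are distinct simple objects with $S_{\un,X_E}=1/f_E$, and the dimension character corresponds to $\un$. If $\ell\nmid f_E$, then Corollary \ref{c:brauer}(iii) shows that the line spanned by $X_E$ is stable under $G_\ell$ and that $\ft_\ell$ acts trivially on it. So $G_\ell$ fixes $X_E$. Consequently $S_\pi X_E=X_E$ if $f_E$ is prime to $q$, and $S_\pi X_E=SX_E$ if $f_E=q$. Taking the coefficient of $\un$ in $S_\pi I=I$, we find
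\[
a_\pi=t/q.
\]

By Lemma \ref{l:centre}(ii),(iii), the number $a_\sigma=\sum_MS_{\un,M}^2(1-\theta_{M,\sigma})$ is rational. So it equals its Galois average:
\[
a_\sigma=\sum_MS_{\un,M}^2\left(1-\frac{\mu(k_{M,\sigma})}{\varphi(k_{M,\sigma})}\right).
\]
Here $k_{M,\sigma}$ is the order of $\theta_{M,\sigma}$, and $\mu$ and $\varphi$ are the functions of M\"obius and Euler. Let $p\in\pi$. By Corollary \ref{c:brauer}(iv), $a_p>0$. By Lemma \ref{l:centre}(i), $q_pa_p$ is an integer, where $q_p=D_p$ is the $p$-part of $q$. Hence $a_p\ge1/q_p$.

Now compare $a_p$ with $a_\pi$ term by term. If $k_{M,p}=1$, the bracket in $a_p$ vanishes and the bracket in $a_\pi$ is nonnegative. Otherwise the bracket in $a_p$ is at most $p/(p-1)$. The bracket in $a_\pi$ is then at least $1/2$, and at least $7/8$ if $q$ is odd.

If $q$ is odd, we obtain $q/q_p\le2\cdot\frac32\cdot\frac87<5$. So $q/q_p=3$ for every $p\in\pi$, which is impossible.

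If $q$ is even, take an odd $p\in\pi$. We obtain $q/q_p\le3$, so $q=2q_p$ and $D$ is twice an odd number. Theorem \ref{t:odd} now applies. A faithful $\Z/2\Z$-grading of $\A$ would give a second character of formal codegree $D$. A $\Z/2\Z$-equivariantization would have a nontrivial invertible object. Neither occurs in $\mathcal R_q$.
\end{proof}

\end{document}
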